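# Dispersive chiral approach to coupled meson-meson channels: the Inverse Amplitude Method with overlapping cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the dispersive derivation of the Inverse Amplitude Method to any number of coupled two-meson S waves with unequal masses, including overlapping left and right cuts. As in one channel, the approximations concern only crossed-channel cuts, subtraction constants and pole terms. The resulting amplitude is exactly unitary, reproduces one-loop Chiral Perturbation Theory, and does not pass the cuts of one reaction on to another. For $\pi\pi$–$K\bar K$ scattering it requires one scalar integral equation, whose iteration converges with ratio below $1/5$. We also prove that no rational combination of the one-loop amplitudes has these properties, and that the spurious cut of the usual matrix formula affects resonance widths at leading order in $1/N_c$.

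---

The elastic Inverse Amplitude Method (IAM) follows from a dispersion relation for the inverse partial wave [1,2]. The physical cut is known exactly from unitarity, and Chiral Perturbation Theory (ChPT) supplies the left cut and the subtraction constants. This derivation justifies continuing the amplitude to the $\sigma$ and $\kappa$ poles and following them as the number of colors $N_c$ changes.

The $f_0(980)$ and $a_0(980)$ require coupled channels. For them one uses the matrix formula [3–5]

$$T_{\rm mat}=T_2\,(T_2-T_4)^{-1}\,T_2, \tag{1}$$

where $T_2$ and $T_4$ are the $O(p^2)$ and $O(p^4)$ amplitudes. As Peláez stressed in [1], it lacks a dispersive derivation.

The obstacle is that different matrix elements have different unphysical cuts [4,6]. The left cut of $K\bar K\to K\bar K$ reaches $s=4(m_K^2-m_\pi^2)$, far above the $\pi\pi$ threshold. Matrix inversion copies it into $\pi\pi\to\pi\pi$, where it breaks unitarity. The review [7] still lists the derivation as missing, and recent treatments of the coupled IAM [8] and of the coupled effective range expansion [9] assume that the cuts do not overlap.

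Here we remove that restriction. We first find the exact replacement for the inverse amplitude and derive the IAM from it. We then work out the $\pi\pi$–$K\bar K$ case and the behavior of poles at large $N_c$. All results are analytic, and no fit to data is attempted.

## Coupled channel unitarity with overlapping cuts

Let $T=(t_{ij})$ be the symmetric $n\times n$ matrix of S waves of given isospin and strangeness, in the isospin limit. The thresholds are $s_1\le\dots\le s_n$, and

$$\Sigma={\rm diag}\big(\sigma_i\,\theta(s-s_i)\big),\qquad \sigma_i=2p_i/\sqrt s .$$

As usual we neglect states of more than two mesons, which first enter at $O(p^8)$. Let $s_*>s_n$ be the threshold of the first two-meson channel left out, with $s_*=\infty$ if all are kept. We set

$$\Omega=\mathbb C\setminus\big((-\infty,0]\cup[s_*,\infty)\big),\qquad R=[s_1,s_*).$$

Subscripts $\pm$ denote values at $s\pm i0$. We call a function real if $f(s^*)=f(s)^*$.

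All elements share the cut $s\le0$. We call their other unphysical cuts, real or complex, *private*, and collect them in a real symmetric matrix $L$:

$$T=L+U .$$

Here $U$ is real, symmetric, meromorphic in $\Omega\setminus R$ and continuous up to both rims of $R$. Of $L$ we require only that **$L_{ij}$ be analytic on the half-line $s\ge\min(s_i,s_j)$ and Hölder continuous there in $1/s$, including $1/s=0$**. A private cut may therefore overlap the physical cut of a lighter channel.

Unitarity, extended in the standard way below the higher thresholds, reads

$$U_+-U_-=2i\,T_+\Sigma\,T_-\qquad\text{on }R. \tag{2}$$

The right side involves only elements with at least one open index, and for these $L$ is regular. The decomposition and Eq. (2) are our assumptions on the exact amplitude.

One can take for $L_{ij}$ the Cauchy integral of the discontinuity over the private cuts of $t_{ij}$, tapered off along $s<0$. If the discontinuity is singular at the origin, a factor $(s'/s)^k$ is inserted.

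At one loop the condition on $L$ follows from kinematics. In the physical region, $t$ and $u$ lie below the crossed thresholds. Between the two thresholds of a transition $ab\to cd$ one momentum is imaginary, so

$${\rm Re}\,t,\ {\rm Re}\,u\le\tfrac12\Big[m_a^2+m_b^2+m_c^2+m_d^2-s+\big|(m_a^2-m_b^2)(m_c^2-m_d^2)\big|/s\Big].$$

The possible transitions are $\pi\pi\to K\bar K$, $\pi\pi\to\eta\eta$, $K\bar K\to\eta\eta$, $\pi\eta\to K\bar K$ and $\pi K\to\eta K$. For all five this bound is below $0.3\ {\rm GeV}^2$, whereas their crossed thresholds are at least $(m_\pi+m_K)^2\simeq0.4\ {\rm GeV}^2$.

We now make Eq. (2) linear. In $n\times n$ blocks, define

$$\omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad E=(1,\ L),\qquad H=E^T\Sigma E,\qquad V=1+2i\,\omega H .$$

Row $i$ of $E$ is needed only for $s\ge s_i$, where it is regular. Since

$$E(s)\,\omega\,E^T(s')=L(s')-L(s), \tag{3}$$

we have $H\omega H=0$, and hence $V^T\omega V=\omega$. Multiplying out the blocks shows that Eq. (2) is equivalent to

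$$V\begin{pmatrix}U_-\\1\end{pmatrix}=\begin{pmatrix}U_+\\1\end{pmatrix}(1-2i\Sigma T_-). \tag{4}$$

Note that $V$ never requires an element of $L$ on its own cut. This is why the overlap will cause no difficulty.

Next we construct a matrix whose only discontinuity is given by $V$. Consider the linear equation

$$N(s)=E(s)+\frac s\pi\int_{s_1}^\infty\frac{ds'}{s'}\,\frac{L(s')-L(s)}{s'-s}\,\Sigma(s')N(s')\equiv E+\mathcal KN \tag{5}$$

for an $n\times2n$ matrix $N$, whose row $i$ is defined for $s\ge s_i$.

In the variables $w=1/s$ and $v=1/s'$ the intervals are compact, and the kernel is

$$\frac{L(v)-L(w)}{\pi(w-v)}\,\Sigma(v).$$

If $\alpha<1$ is a Hölder exponent of $L$, the kernel is $O(|v-w|^{\alpha-1})$. Shifting $w$ by $h$ changes it by $O(h^\alpha/|v-w|)$ for $|v-w|>2h$. Thus $\mathcal K$ maps bounded functions to functions with modulus of continuity $O(h^\alpha|\ln h|)$, and it is compact in the supremum norm.

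By the Fredholm alternative, Eq. (5) has a unique solution, real and Hölder continuous, unless $1$ is an eigenvalue of $\mathcal K$. That exception can always be avoided. We are free to subtract from $L_{ij}$ a real polynomial in $s/(s+s_1)$, since its only pole lies on the common cut. Such polynomials approximate $L_{ij}$ in every Hölder norm of exponent below $\alpha$, so we can arrange $\|\mathcal K\|<1$. For $\pi\pi$–$K\bar K$ this step will not be needed.

With the solution $N$, define

$$Y(s)=\begin{pmatrix}A&B\\C&D\end{pmatrix}=1+\frac s\pi\int_{s_1}^\infty\frac{ds'}{s'(s'-s)}\begin{pmatrix}L(s')\\-1\end{pmatrix}\Sigma(s')N(s'). \tag{6}$$

The density is Hölder continuous, and the contribution of each channel vanishes at its threshold. So $Y$ is real, analytic off $[s_1,\infty)$, continuous up to both rims, and $O(\ln|s|)$ at infinity.

Equations (3) and (5) give $\Sigma EY_\pm=\Sigma N$. The discontinuity of Eq. (6) is therefore $2i\omega HY_-$, that is,

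$$Y_+=VY_- . \tag{7}$$

It follows that $Y^T\omega Y$ has no discontinuity. It is then entire and $O(\ln^2|s|)$, so it equals its value at $s=0$:

$$Y^T\omega Y=\omega,\qquad Y^{-1}=\begin{pmatrix}D^T&-B^T\\-C^T&A^T\end{pmatrix}. \tag{8}$$

We can now introduce the replacement for the inverse amplitude,

$$W=(A^T-C^TU)\,(D^TU-B^T)^{-1}. \tag{9}$$

We assume that $\det(D^TU-B^T)\not\equiv0$. For $L=0$ this just means $\det T\not\equiv0$, because then $A=D=1$, $B=0$, $C=-J$ and $W=T^{-1}+J$, where

$$J(s)=\frac s\pi\int_{s_1}^\infty\frac{\Sigma(s')\,ds'}{s'(s'-s)} .$$

To find the singularities of $W$, put $Z=Y^{-1}\binom U1$, a $2n\times n$ matrix of rank $n$. Equations (4) and (7) give $Z_-=Z_+(1-2i\Sigma T_-)$, so $Z_+$ and $Z_-$ have the same column space.

Near any point of $R$, thresholds included, choose $n$ rows of $Z$ that form an invertible block, and multiply $Z$ on the right by the inverse of that block. The result is continuous across $R$, and hence analytic by Morera's theorem. Since $W$ is a rational function of its entries, $W$ is meromorphic there. It is also symmetric, because $Z^T\omega Z=U^T-U=0$.

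Conversely, take any real symmetric $W$ meromorphic in $\Omega$, and set

$$T=L+(A+BW)\,(C+DW)^{-1}. \tag{10}$$

We first check that the inverse exists. Take $s_n<s<s_*$ with $W$ finite, and suppose $(C_++D_+W)u=0$. Put $\xi=\binom1Wu$ and $z=Y_+\xi=\binom{z_1}0$. Both $\xi^\dagger\omega\xi$ and $z^\dagger\omega z$ vanish. On the other hand, Eqs. (7) and (8) give

$$Y_+^\dagger\omega Y_+=\omega-2iN^T\Sigma N .$$

Since $\Sigma>0$, we get $0=N\xi=Ez=z_1$. Hence $z=0$ and $u=0$.

The matrix $U=T-L$ is thus meromorphic in $\Omega\setminus R$, and it is symmetric by Eq. (8). By Eq. (7), $V\binom{U_-}1=\binom{U_+}1g$ for some matrix $g$. The lower block fixes $g=1-2i\Sigma T_-$. This is Eq. (4), so unitarity holds wherever $T$ is finite.

We have therefore proved the following. **The matrix $W$ is real, symmetric and meromorphic in $\Omega$: it has neither the unitarity cut nor any private cut. Conversely, every such $W$ gives through Eq. (10) a symmetric, exactly unitary amplitude whose private cuts are those of $L$, element by element.**

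Between thresholds $V$ is analytic, so Eq. (7) continues $Y$, and with it $U$, through $R$. The thresholds are therefore the only branch points of $U$ on $R$.

The ingredients of this construction have well-known precedents. Removing a known nearby singularity before expanding is the idea of the two-potential formula and of the modified effective range expansion [10]. The kernel of Eq. (5) is that of the $N/D$ method [11], and the link between such kernels and matrix jump problems is standard [12]. Here they are combined into a representation that survives the overlap and supports the IAM argument.

## The coupled channel IAM from Dispersion Theory

At fixed physical masses, $O(p^{2k})$ means $O(F^{-2k})$, where $F$ is the pion decay constant. We assume $\det T_2\not\equiv0$. Tree amplitudes have no cuts, so $L=L_4+O(p^6)$. Equations (5) and (6) then give

$$A,\,D=1+O(p^4),\qquad C=-J+O(p^4),\qquad B=O(p^8).$$

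Inserting this in Eq. (9),

$$W^{-1}=T_2+X_4+O(p^6),\qquad X_4=T_4-L_4-T_2JT_2 . \tag{11}$$

By perturbative unitarity, $X_4$ is analytic in $\Omega$.

Following the elastic derivation [1,2], we consider $G=T_2WT_2$ and assume that three subtractions suffice. By the previous section, Cauchy's theorem gives the exact relation

$$G(s)=\Pi(s)+\frac{(s-s_0)^3}{2\pi i}\oint_{\partial\Omega}\frac{G(s')\,ds'}{(s'-s_0)^3(s'-s)}+PC . \tag{12}$$

Here $0<s_0<s_1$ is a generic subtraction point, $\Pi$ is the quadratic subtraction polynomial, and $PC$ collects the poles of $G$. The contour encloses only the common left cut, and the cut of any channel that has been left out.

We now make the approximations of the elastic IAM. We evaluate the crossed-channel cuts and $\Pi$ in ChPT. This means taking $L\simeq L_4$, and using $G\simeq T_2-X_4$ on the right of Eq. (12). We also drop $PC$, which starts at $O(p^6)$ because $T_2-X_4$ has no poles in $\Omega$.

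The function $T_2-X_4$ grows at most like $s^2\ln s$, so it satisfies Eq. (12) by itself. Hence, throughout $\Omega$,

$$W\simeq W_{\rm IAM}=T_2^{-1}\,(T_2-X_4)\,T_2^{-1}. \tag{13}$$

Equation (8) implies $A-BD^{-1}C=(D^T)^{-1}$, and $\det D\not\equiv0$ because $D(0)=1$. Substituting Eq. (13) in Eq. (10), we obtain the **coupled channel IAM**:

$$\boxed{\begin{aligned}T&=L_4+BD^{-1}+(D^T)^{-1}\,T_2\,\mathcal D^{-1}\,T_2\,D^{-1},\\ \mathcal D&=T_2-T_4+L_4+T_2\,(J+D^{-1}C)\,T_2 .\end{aligned}} \tag{14}$$

The matrices $B$, $C$ and $D$ are calculated from $L_4$. This amplitude has the following properties.

1. It is symmetric and exactly unitary on $R$, including the overlap region, because $W_{\rm IAM}$ is real, symmetric and meromorphic in $\Omega$.
2. Each $t_{ij}$ has its own private cuts, with their one-loop discontinuities, and no others.
3. It equals $T_2+T_4+O(p^6)$ wherever $\det T_2\ne0$, because $W_{\rm IAM}$ satisfies Eq. (11).
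4. It contains no new fit parameter and does not depend on the renormalization scale. Since $L_4$ contains no low energy constants, Eq. (5) is solved once, before any fit.
5. When there are no private cuts we can take $L_4=0$ and recover Eq. (1). For $\pi\pi$ scattering alone this is the elastic IAM.

The same steps apply at two loops, keeping one more order in $L$ and $G$.

Equation (14) shares the limitations of the elastic IAM: crossing holds only to the chiral order used, and first-sheet poles are not excluded for arbitrary low energy constants. In addition, there is freedom in how $L_4$ is continued along $s<0$. By property 3, this affects $T$ only at the neglected order $O(p^6)$.

Near a subthreshold zero of $\det T_2$ the term $PC$ matters, as it does near an elastic Adler zero [13] (see [14] for coupled channels). It can be restored as follows. Take a small disc in $\Omega$ centered on the zero. On its boundary,

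$$Q=(T_2+X_4)^{-1}-W_{\rm IAM}=O(F^{-2}).$$

Add to $W_{\rm IAM}$ the principal parts of $Q$ inside the disc. They are real, symmetric and rational, and they are $O(F^{-2})$ outside the disc, so properties 1–3 persist.

Inside the disc we now have $W=(T_2+X_4)^{-1}-Q_{\rm reg}$, where the regular part $Q_{\rm reg}$ is $O(F^{-2})$ by Cauchy's formula. For large enough $F$, $W^{-1}$ is therefore analytic near the zero and equals $T_2+X_4+O(F^{-6})$. The amplitude then has no spurious pole there and matches ChPT uniformly.

Earlier coupled channel approaches compare with Eq. (14) as follows:

- The matrix IAM [3–5] and its on-shell Bethe–Salpeter relatives [15] can keep the full one-loop amplitudes. They then spread the private cuts to all elements and lose unitarity in the overlap.
- Exact unitarity has been recovered by removing the overlapping cuts from the chiral input [14,16]. The affected reactions then lose a discontinuity that they have at $O(p^4)$.
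- The full matrix $N/D$ method [11] has the correct cuts. In present applications the left cut is parametrized and fitted to data [17], and the result does not reduce to the IAM.

## The scalar $\pi\pi$–$K\bar K$ system from one-loop ChPT

Let channels 1 and 2 be $\pi\pi$ and $K\bar K$ with $I=0$, so that $s_*=4m_\eta^2$. Then

$$T_2=\frac1{64\pi F^2}\begin{pmatrix}4s-2m_\pi^2&\sqrt3\,s\\ \sqrt3\,s&3s\end{pmatrix},\qquad \det T_2\propto s\,(3s-2m_\pi^2).$$

The only private cut belongs to $t_{22}$. It covers $0<s<a=4(m_K^2-m_\pi^2)$ and comes from $\pi\pi$ and $\pi\eta$ exchange.

Its discontinuity follows from $t$-channel unitarity and the crossing relation $T_s^{0}=(T_t^0+3T_t^1)/2$. We need the tree waves for $K\bar K\to\pi\pi$ in the S and P waves and for $K\bar K\to\pi\eta$. Using the Gell-Mann–Okubo relation in the last one, they are

$$\frac{\sqrt3\,t}{64\pi F^2},\qquad\frac{p_\pi p_K}{24\sqrt2\,\pi F^2},\qquad\frac{3t-4m_K^2}{32\sqrt6\,\pi F^2}.$$

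With $x=4m_K^2-s$, the S-wave projection is $(16\pi x)^{-1}\int_0^xdt$. The imaginary part on the upper rim of the private cut is therefore

$$\Delta(s)=-\frac1{8192\pi^2F^4\,x}\int_0^xdt\,\Big[\sigma_{\pi\pi}(t)\,P(s,t)+2\sigma_{\pi\eta}(t)\,(3t-4m_K^2)^2\Big], \tag{15}$$

$$P(s,t)=3t^2+2(t-4m_\pi^2)(2s+t-4m_K^2),$$

where each $\sigma$ vanishes below its threshold. This agrees with the $t$-channel loops calculated in [4].

To bound $\Delta$ we use units $4m_K^2=1$ and define $\kappa=m_K^4/(512\pi^2F^4)$. For $4m_\pi^2\le t\le x\le1$ we have $t-x\le 2s+t-1\le1$, and hence

$$t\,(5t-2x)\le P\le3t^2+2t .$$

The function $t(5t-2x)$ changes sign once, from negative to positive, and its integral over $[0,x]$ is positive. Since $\sigma_{\pi\pi}$ is nondecreasing, the $\pi\pi$ integral in Eq. (15) is positive. It is at most $x^3+x^2$.

The $\pi\eta$ threshold lies above $t=1/3$. When that term is present, its integral is at most $2(3x-1)^3/9\le2x^3$. Thus

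$$0<-\Delta(s)\le\kappa\,(x+3x^2),\qquad0<s<a. \tag{16}$$

For $s<0$ we hold the integral in Eq. (15) at its $s=0$ value, so that $\Delta(s)=\Delta(0)/(1-s)$. We then take

$$L_4={\rm diag}(0,L_K),\qquad L_K(s)=\frac1\pi\int_{-\infty}^a\frac{\Delta(z)\,dz}{z-s}.$$

At infinity $L_K$ behaves like $w\ln w$, so it is Hölder continuous in $w=1/s$. The pion channel drops out of Eq. (5). There remains one scalar equation on $0\le w\le1$, with the two inhomogeneous terms $1$ and $L_K$, and all four blocks of $Y$ are diagonal.

The kernel obeys

$$\left|\frac{L_K(v)-L_K(w)}{v-w}\right|\le\frac1\pi\int_{-\infty}^a\frac{|\Delta(z)|\,dz}{(1-zv)(1-zw)} .$$

We multiply by $\sigma_2=\sqrt{1-v}$ and integrate over $v$. The factor accompanying $|\Delta(z)|$ is then at most $2/(1-z)$ for $z>0$, and at most $\ln(1+|z|)/|z|$ for $z<0$. Using Eq. (16) and $\int_0^\infty\frac{\ln(1+y)}{y(1+y)}dy=\frac{\pi^2}6$, we find

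$$\|\mathcal K\|\le\kappa\left(\frac5{\pi^2}+\frac23\right)<\frac15 \tag{17}$$

for $m_K=496$ MeV and $F=92$ MeV, where $\kappa\simeq0.167$. Therefore **the amplitude (14) exists at the physical point for all values of the low energy constants, and it is obtained from a geometrically convergent iteration**.

For comparison, Eq. (1) gives, for $4m_\pi^2<s<a$,

$${\rm Im}\,T_{\rm mat}^{-1}=-\Sigma-T_2^{-1}\,{\rm diag}(0,\Delta)\,T_2^{-1}.$$

With ${\rm Im}\,T=-T^*({\rm Im}\,T^{-1})\,T$ and $S_{11}=1+2i\sigma_1t_{11}$, this yields

$$|S_{11}|^2_{\rm mat}=1+4\sigma_1|\Delta|\,\big|(T_2^{-1}T_{\rm mat})_{21}\big|^2 . \tag{18}$$

The error of the matrix formula is thus always an excess over the unitarity bound. The deviation was below 1% in the fit of [4]. Equation (14) gives $|S_{11}|=1$ exactly.

## No rational unitarization has the correct cuts

One may ask whether a better algebraic combination of the chiral amplitudes could replace Eq. (5). We now show that no rational combination can.

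Let $y=\sqrt x/(2m_\pi)$, so that the $K\bar K$ threshold is at $y=0$ and $s=a$ is at $y=1$. Let $\mathbb F$ be the field of functions meromorphic in $y$ near the segment $[-1,1]$. We continue all amplitudes from the upper rim of $a<s<4m_K^2$.

Then $\mathbb F$ contains $s$, the phase space factors, the $s$-channel loops and the elements of $T_2$. It also contains every term of $T_4$ except the two-pion exchange in $t_{22}$, which is proportional to

$$\ell=\frac1x\int_0^xP(s,t)\,J_{11}(t)\,dt .$$

Any Padé, K-matrix or on-shell Bethe–Salpeter amplitude built from these ingredients has its entries in $\mathbb F(\ell)$, the rational functions of $\ell$ with coefficients in $\mathbb F$.

Put $y=\sin\theta$ and $t=4m_\pi^2\sin^2\phi$, so that $J_{11}=\frac2\pi(1-\phi\cot\phi)$. Then

$$x\,\ell=\frac{16m_\pi^2}\pi\int_0^\theta P\,\big(\sin\phi\cos\phi-\phi\cos^2\phi\big)\,d\phi .$$

Since $P\cos^2\phi$ is a finite sum of terms $\cos2k\phi$, the function $\ell$ is even in $\theta$ and has the form

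$$\ell=q_\theta(\theta),\qquad q_\theta(z)=c_2(\theta)\,z^2+c_1(\theta)\,z+c_0(\theta),$$

with meromorphic coefficients of period $\pi$.

The coefficient $c_2$ is proportional to $1/x$ times the average of $P\cos^2\phi$ over $\phi$. That average is linear in $s$, with slope $-16m_\pi^2\langle\cos^4\phi\rangle\ne0$. Hence $c_2\not\equiv0$.

Suppose that $f=\Phi(y,\ell)\in\mathbb F(\ell)$ has no branch point at $s=a$. A turn around $a$ sends $\theta$ to $\pi-\theta$, so $f(\theta)=f(\pi-\theta)$. By analytic continuation this holds along the whole real $\theta$ axis.

Now $\ell(\pi-\theta)=\ell(\theta-\pi)=q_\theta(\theta-\pi)$. Fix a generic $\theta$ and consider the rational function $r(z)=\Phi(\sin\theta,q_\theta(z))$. It satisfies $r(z)=r(z-\pi)$ at all the points $z=\theta+2\pi k$, and so identically. A periodic rational function is constant. Since $q_\theta$ is not constant, $\Phi$ cannot depend on $\ell$. Thus *an element of $\mathbb F(\ell)$ with no branch point at $a$ belongs to $\mathbb F$*.

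Finally, let $T$ be symmetric with entries in $\mathbb F(\ell)$, with $\det T\not\equiv0$ and $t_{12}\not\equiv0$. Suppose it is unitary just above and just below the $K\bar K$ threshold. Then $T^{-1}+i\,{\rm diag}(\sigma_1,\sigma_2)$ is meromorphic at $y=0$ and takes real values for both real and imaginary $y$. It is therefore even in $y$.

Because $\sigma_2$ is odd in $y$, we get $T^{-1}(-y)=T^{-1}(y)+2i\,{\rm diag}(0,\sigma_2(y))$. Inverting this relation gives

$$1+2i\sigma_2(y)\,t_{22}(y)=\frac{t_{12}(y)}{t_{12}(-y)} . \tag{19}$$

If $t_{12}$ has no branch point at $a$, it belongs to $\mathbb F$. By Eq. (19), so does $t_{22}$.

We conclude that **no unitary coupled amplitude built rationally from the one-loop functions has the two-pion branch point in $K\bar K\to K\bar K$ without also having it in $\pi\pi\to K\bar K$**. In particular, no derivation that respects the cuts can lead to Eq. (1) itself. Equation (14) escapes the argument because $Y$ supplies functions outside $\mathbb F(\ell)$.

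## Coupled channel poles at large $N_c$

We scale the parameters as in [18]: the masses are fixed, $F^2\propto N_c$, and each low energy constant is $O(N_c)$ or $O(1)$. Then $L_4=O(N_c^{-2})$, the bound (17) improves as $N_c^{-2}$, and

$$\mathcal D=T_2-T_4+L_4+O(N_c^{-4}).$$

Both $N_c\mathcal D$ and $N_c(T_2-T_4)$ have the form $M_0+M_1/N_c+\dots$, with the same real symmetric rational matrix $M_0(s)$. On the upper rim of $R$,

$${\rm Im}\,M_1=\begin{cases}-N_c^2\;T_2\Sigma T_2&\text{for Eq. (14)},\\ -N_c^2\,\big(T_2\Sigma T_2+{\rm Im}\,L_4\big)&\text{for Eq. (1)}.\end{cases}$$

Let $s_R\in R$ be a simple zero of $\det M_0$, away from thresholds and branch points of $L_4$. Choose a real vector $u\neq0$ with $M_0(s_R)u=0$, and suppose $g=T_2(s_R)u\ne0$. The number $c=u^TM_0'(s_R)u$ is nonzero because the zero is simple.

The amplitude continued from the upper rim then has a pole at

$$s_p=s_R-\frac{u^TM_1(s_R)\,u}{c\,N_c}+O(N_c^{-2}).$$

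For Eq. (14) this gives

$${\rm Im}\,s_p=\frac{N_c}{c}\;g^T\Sigma\,g+O(N_c^{-2}). \tag{20}$$

For $c<0$ and nonzero coupling to an open channel, this is a resonance. Since $g=O(1/N_c)$, its mass is $O(1)$ and its width is $O(1/N_c)$, as for a $\bar qq$ state. The width is a sum over open channels only. The limiting masses are the same as for Eq. (1), so that part of the earlier coupled channel analyses [18] is unchanged for given low energy constants.

The widths do change. For $\pi\pi$–$K\bar K$ with $s_R<a$ and $g_1\ne0$, Eq. (1) multiplies the leading width by $1-\varepsilon$, where

$$\varepsilon=\frac{|\Delta(s_R)|\,u_2^2}{\sigma_1\,g_1^2}$$

does not depend on $N_c$. Near the pole, $t_{11}\simeq N_cg_1^2/[c\,(s-s_p)]$. At $s={\rm Re}\,s_p$, and for $\varepsilon\ne1$, the limit $N_c\to\infty$ is therefore

$$S_{11}\to-1\quad\text{for Eq. (14)},\qquad S_{11}\to-\frac{1+\varepsilon}{1-\varepsilon}\quad\text{for Eq. (1)}.$$

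Thus, unless $u_2=0$, *the unitarity violation of the matrix formula survives at large $N_c$*, even though it comes from a meson loop. Deciding which of the $N_c=3$ poles ends at such a zero requires a numerical continuation with fitted constants, which we have not performed.

In summary, the dispersive derivation of the IAM extends to coupled channels with unequal masses once $T^{-1}$ is replaced by the matrix $W$ of Eq. (9). The result, Eq. (14), allows the $f_0(980)$ and $a_0(980)$ channels to be studied on the same dispersive footing as the elastic $\sigma$ and $\kappa$ channels.
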